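\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,algpseudocode,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bi}{\boldsymbol{i}}
\newcommand{\ee}{\mathsf{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\poly}{\mathsf{poly}}
\newcommand{\agr}{\mathsf{agr}}
\newcommand{\ord}{\mathsf{ord}}
\newcommand{\ini}{\mathsf{in}}
\newcommand{\Cay}{\mathsf{Cay}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\LL}{\mathcal{L}}

\title{Efficient reconstruction of Fourier-sparse functions\\ under adversarial outliers}
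\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the recovery of a $k$-Fourier-sparse function on the torus from an oracle that is slightly noisy everywhere and arbitrary on an adversarially chosen set of measure $\rho$. Regression breaks down at $\rho=O(1/k)$. Chen and De showed that every $\rho<1/2$ can nevertheless be tolerated when the Fourier coefficients are multiples of some $\eta$. Their algorithm is an exhaustive search over about $(F/\eta)^k$ functions, where $F$ is the bandlimit and $k\le\eta^{-2}$.

We give efficient algorithms for this problem. For every $\rho<1/2$ we recover the function exactly in time $\poly(n,F,1/\eta)$ over the $n$-dimensional torus, and in time $(1/\eta)^{O(\log\log F)}$ in one dimension. For $\rho=1/2-\delta$ the noise on the inliers may be $\eta^{O(1/\delta)}$, and we show that this exponent is optimal up to a constant factor. For every constant $\rho<1$ we find a constant-size list of candidates in the same time. Finally, for multilinear functions we need neither granularity nor sparsity: we prove a Goldreich--Levin theorem that finds all Fourier coefficients to any desired accuracy for every $\rho<1/2$.

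The main tool is a nonlinear substitute for Parseval's identity. It comes from a matrix-valued analytic function that nearly annihilates the observations.
\end{abstract}

\section{Introduction}

Suppose we can query an unknown function $f$ on the torus $\T^n=(\mathbb{R}/\Z)^n$, and we know that only $k$ of its Fourier coefficients are non-zero. How quickly can we find them? When the answers are exact, or the noise is small in $\ell_2$, this is the subject of the sparse Fourier transform literature \cite{GL89,GGI02,HIKP12,CL26}. This paper is about the case in which a constant fraction of the answers are wrong.

\subsection*{Recovery under outliers}

\begin{definition}[\cite{CD20}]
An oracle for $f:\T^n\to\CC$ with $(\rho,\eps)$-\emph{adversarial outlier noise} is any fixed measurable $y:\T^n\to\CC$ such that
\[
\agr_\eps(f):=\Pr_{x\sim\T^n}\big[|y(x)-f(x)|\le\eps\big]\ge 1-\rho .
\]
\end{definition}

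\textbf{Random outliers.} If the corrupted points are chosen at random, efficient algorithms tolerate every $\rho<1/2$. For low-degree polynomials this is due to Kane, Karmalkar and Price \cite{KKP17}, following \cite{AK03,GZ16}. For Fourier-sparse functions it is the main result of Chen and De \cite{CD20}.

\textbf{Adversarial outliers.} An adversary can do far more harm, because a $k$-sparse function of unit norm can be as small as $2^{-\Omega(k)}$ outside a short arc. Chen and De observed that this obstruction disappears for the following class.

\begin{definition}
$\GG(n,F,\eta)$ is the set of \emph{granular} functions $f(x)=\sum_{\xi\in\{-F,\dots,F\}^n}\wh f(\xi)e^{2\pi\bi\langle\xi,x\rangle}$, meaning that all $\wh f(\xi)\in\eta\Z[\bi]$ and $\sum_\xi|\wh f(\xi)|^2\le1$.
\end{definition}

Such a function has $k\le\eta^{-2}$ terms. Conversely, a $k$-sparse function with integer coefficients of size $\poly(k)$ is granular after scaling, with $1/\eta=\poly(k)$. Chen and De \cite[Section~8]{CD20} proved that few queries determine $f\in\GG(1,F,\eta)$ for $\rho=1/2-\delta$ and $\eps=\eta^{O(1/\delta)}$. Their algorithm enumerates about $(F/\eta)^k$ candidates.

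The usual efficient methods do not benefit from granularity. For example, the Fej\'er kernel $\sum_{|j|<k}(k-|j|)e^{2\pi\bi jt}$ has integer coefficients, and most of its $\ell_1$ mass lies on an arc of length $O(1/k)$. If the oracle answers $0$ on that arc, then $\ell_1$ regression prefers the zero function to the truth. We know of no earlier algorithm that handles constant $\rho$ and inverse polynomial noise in time subexponential in $k$.

\paragraph{Our results.} Throughout, $0<\eta,\delta,\alpha\le1/2$, $F\ge16$, and $C$ is a sufficiently large absolute constant. Our main result removes the exhaustive search.

\begin{theorem}\label{thm:main}
Given an oracle for $f\in\GG(n,F,\eta)$ with $(\frac12-\delta,\eta^{C/\delta})$-adversarial outlier noise, one can output $f$ exactly, with probability $0.99$,
\begin{enumerate}
\item[(a)] in time $\poly(n,F,1/\eta,1/\delta)$;
\item[(b)] for $n=1$, in time $\delta^{-2}\cdot(1/\eta)^{O(\log\log F)}$.
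\end{enumerate}
\end{theorem}

In (a) there are $(2F+1)^n$ possible frequencies. In (b), for $1/\eta=\poly(k)$, the running time drops from $(Fk)^{\Theta(k)}$ to $k^{O(\log\log F)}$. The noise level does not depend on $n$ or $F$. The threshold $1/2$ is optimal, and Claim~\ref{clm:lower} shows that the exponent $\Theta(1/\delta)$ is optimal even for inefficient algorithms.

When most of the oracle is corrupted, $f$ is no longer unique, but we can still list the possibilities.

\begin{theorem}\label{thm:list}
Let $\eps\le\eta^{C/\alpha^2}$. Given any oracle $y$, one can output fewer than $2/\alpha$ functions which, with probability $0.995$, include every $f\in\GG(n,F,\eta)$ with $\agr_\eps(f)\ge\alpha$. The running time is
\begin{enumerate}
\item[(a)] $\poly(n,F,\eta^{-1/\alpha^2})$;
\item[(b)] for $n=1$ and constant $\alpha$, $(1/\eta)^{O(\log\log F)}$.
\end{enumerate}
\end{theorem}

Granularity cannot be dropped from these theorems \cite[Section~8.1]{CD20}. It can be dropped for \emph{multilinear} functions, those whose frequencies lie in $\{0,1\}^n$.

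\begin{theorem}\label{thm:GL}
Let $f:\T^n\to\CC$ be any multilinear function with $\|f\|_\infty\le1$. Given an oracle for $f$ with $(\frac12-\delta,\eta^{C/\delta})$-adversarial outlier noise, one can find in time $\poly(n,\eta^{-1/\delta})$ a function $g$ such that, with probability $0.99$, $|\wh g(\xi)-\wh f(\xi)|\le\eta$ for every $\xi$.
\end{theorem}

Thus the error tends to zero with the inlier noise while $\rho$ stays fixed. If the same polynomials are queried on the Boolean cube instead, an error of order $\rho$ is unavoidable, since every function on the cube is multilinear.

We do not reach time $\poly(1/\eta,\log F)$, and leave this open. Our algorithms also make more queries than the exhaustive search, and their queries are not independent. The exponents in our polynomials are large and have not been optimized.

\paragraph{Our techniques.} As in \cite{CD20}, granularity enters through Jensen's formula. We make that argument algorithmic with an analytic version of the interpolation step in Sudan's list decoder \cite{Sud97}. The existence of the interpolant could be deduced from the matrix Szeg\H{o} theorem \cite{WM57,HL58}. We construct it instead by a short iteration, similar in spirit to Forster's rescaling \cite{For02}, which can be simulated locally. The simulation uses multilevel Monte Carlo \cite{Gil08} recursively, as in \cite{EHJK21,SW23}. The search procedures borrow term-by-term root finding \cite{RR00}, restriction to lines \cite{STV01}, separating weights \cite{KS01} and prefix search \cite{GL89,KM93}.

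\paragraph{Related work.} Sparse interpolation with errors has been studied in computer algebra \cite{CKP12,KP14,KY19}. The polynomial-time decoder of \cite{KY19} uses $\lfloor 4E/3+2\rfloor k$ exact evaluations to correct $E$ errors, an error rate of $O(1/k)$. Robust Berlekamp--Welch algorithms, with an NP oracle \cite{BFLL21} or a linear program \cite{MK26}, correct a constant fraction of errors in polynomials with arbitrary coefficients. In that generality the noise must be amplified exponentially in the degree. List decoding over $\CC$ was studied numerically in \cite{MPB16}. In many variables, the algorithm of \cite{ABB24} handles random outliers with a number of samples exponential in $n$. Sum-of-squares regression \cite{KKM18} handles adversarial outliers under a hypercontractivity assumption, whose constant grows with $k$ for sparse functions.

\paragraph{Organization.} Section~\ref{sec:over} outlines the proofs and Section~\ref{sec:pre} fixes notation. Section~\ref{sec:weights} develops the main tool. Parts (a) and (b) of Theorems~\ref{thm:main} and~\ref{thm:list} are proved in Sections~\ref{sec:poly} and~\ref{sec:sub} respectively. Section~\ref{sec:GL} proves Theorem~\ref{thm:GL}, and Section~\ref{sec:lower} proves the lower bound.

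\section{Proof Overview}\label{sec:over}

Take $n=1$. After scaling and shifting frequencies, $f$ is a polynomial in $z=e^{2\pi\bi t}$ with Gaussian integer coefficients, and $|f|\le H:=\eta^{-2}$ on the unit circle.

\paragraph{Eliminating one hypothesis.} We find the terms of $f$ in increasing order of degree. Suppose we hold $m$ different guesses $p_1,\dots,p_m$ for the first $r$ terms, where $m$ is a constant. It is enough to identify one wrong guess, since then we never have to keep more than $m$. Let
\[
\Pi_i(Y)=\prod_{l\ne i}(Y-p_l),\qquad R(z)=\big(\Pi_1(f),\dots,\Pi_m(f)\big).
\]
If $p_i$ is correct, then the $i$th entry of $R$ vanishes at $z=0$ to lower order than the other entries, and its lowest coefficient has modulus at least $1$. We cannot evaluate $R$. We can evaluate $v=(\Pi_1(y),\dots,\Pi_m(y))$, which is close to $R$ on a set of measure $1-\rho$.

\paragraph{Annihilating the observations.} We build an analytic $m\times m$ matrix function $\Phi$ on the disc such that $\|\Phi\|\le1$, $\|v\Phi\|\approx e^{-\lambda}\|v\|$ on nearly all of the circle, and $|\det\Phi(0)|\approx e^{-\lambda}$. This is possible for every $v$, so we never have to locate the outliers. Write $e^{-\lambda w_i}$ for the norm of row $i$ of $\Phi(0)$. By Hadamard's inequality the weights $w_i$ sum to at most about $1$. On the other hand, $R\Phi$ is analytic and is tiny on the inliers. If $\lambda$ is a large multiple of $\log H$, Jensen's formula forces the weight of a correct guess to be at least about $1-\rho$. So the lightest guess is wrong.

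\paragraph{Constructing $\Phi$.} Let $B(t)$ be the projection onto $v(t)$. Multiplying by $I-2sB$ would shrink $v$, but $B$ is not analytic. We complete $B$ to an analytic function by adding a skew-Hermitian matrix. To first order in $s$ this only rotates $v$. As $B$ has trace one, the determinant at $0$ shrinks at the same rate as $v$. We repeat this $O(\log H)$ times.

\paragraph{Large bandlimit.} Each round is a convolution with a kernel of $\ell_1$ norm $O(\log F)$, followed by a pointwise Lipschitz map. Multilevel sampling simulates a round at a multiplicative cost of $O(\log^3F)$, whatever the accuracy. The total cost is $(\log F)^{O(\log H)}=H^{O(\log\log F)}$.

\section{Preliminaries}\label{sec:pre}

\paragraph{Notation.} Let $[m]=\{1,\dots,m\}$, $\ee(t)=e^{2\pi\bi t}$ and $\chi_\xi(x)=\ee(\langle\xi,x\rangle)$. For $t\in\T$, $|t|$ is the distance to $0$. Vectors in $\CC^m$ are \emph{rows}, and $\mathbf e_i$ is the $i$th basis vector. We write $\|\cdot\|$ for the Euclidean and operator norms, and $\|\cdot\|_{\mathsf F}$ for the Frobenius norm. ``Analytic'' means holomorphic in a neighborhood of the closed unit disc. As is usual for sparse Fourier transforms, a query, a uniform random draw and an arithmetic operation (including $\sqrt{\cdot}$, $\exp$ and $\ln$) each take unit time.

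\paragraph{Polynomials.} Given $d$, a \emph{polynomial} is a function $g=\sum_{\xi\in\{0,\dots,d\}^n}\wh g(\xi)\chi_\xi$. For $b\in\Z^n$ let
\[
\ord_b(g)=\min\{\langle b,\xi\rangle:\wh g(\xi)\ne0\},\qquad \ord_b(0)=\infty .
\]
Let $\ini_b(g)$ be the sum of the terms of $g$ that attain the minimum. On a line in direction $b$, with $z=\ee(t)$,
\begin{equation}\label{eq:line}
g(a+tb)=\ini_b(g)(a)\,z^{\ord_b(g)}+\text{higher powers of }z .
\end{equation}

\paragraph{Facts from complex analysis.} We use Bernstein's inequality: a trigonometric polynomial $R:\T\to\CC^m$ of degree $D$ has $\|R'(t)\|\le2\pi D\sup\|R\|$. We also need two standard consequences of Jensen's formula. Let $\mu(g)=\E_{x}\ln|g(x)|$.

\begin{fact}\label{fact:jensen}
If $h$ is analytic with values in $\CC^m$, then $\ln\|h(0)\|\le\int_\T\ln\|h(\ee(t))\|\,dt$.
\end{fact}
\begin{proof}
If $h(0)\ne0$, apply Jensen's formula to $h(z)h(0)^*/\|h(0)\|$.
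\end{proof}

\begin{fact}\label{fact:mahler}
Let $g\ne0$ be a polynomial. If its coefficients lie in $\Z[\bi]$, then $\mu(g)\ge0$. If $g$ is multilinear, then $\mu(g)\ge\ln|\wh g(\xi)|$ for every $\xi$.
\end{fact}
\begin{proof}
By Jensen's formula in one variable, $\mu$ does not increase if we keep only the terms of lowest degree in that variable, or only those of highest degree. Doing this for each variable leaves a single non-zero term. If $g$ is multilinear, any prescribed term can be reached.
\end{proof}

\section{Analytic weights for adversarial outliers}\label{sec:weights}

Fix $d\ge1$, $H\ge2$, $m\ge2$ and $0<s\le1/32$. Call a polynomial \emph{bounded} if its sup norm is at most $H$.

\begin{definition}
A \emph{test} consists of a direction $b\in\Z^n$, for which we set $D=d\|b\|_1+1$, and $m$ expressions
\[
\Pi_i(x,z,Y)=z^{r_i}\prod_{q\in Q_i}\big(Y-q(x)\big),\qquad i\in[m].
\]
Here $r_i$ is an integer with $|r_i|\le2mD$, and $Q_i$ is a multiset of at most $2m$ bounded polynomials with at most $H$ terms each. For a polynomial $f$ let
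\[
o_i(f)=r_i+\sum_{q\in Q_i}\ord_b(f-q).
\]
We say that $f$ \emph{selects} $i$ if $o_i(f)<o_l(f)$ for all $l\neq i$, and $\mu(\ini_b(f-q))\ge0$ for all $q\in Q_i$.
\end{definition}

By Fact~\ref{fact:mahler}, the last condition is automatic when all coefficients are Gaussian integers. We use the parameters
\begin{gather*}
K=\sqrt m\,(2H)^{2m},\qquad J=\Big\lceil\frac{\ln 3K}{2s^2}\Big\rceil,\qquad\lambda=2sJ,\qquad\eps_0=\frac{e^{-\lambda}}{2m},\\
N_0=\lceil16\pi mDe^\lambda\rceil,\qquad L=\big\lceil(8e^{12\lambda}N_0/s^2)^2\big\rceil,\qquad N=N_0\lceil2\pi\lambda L^2e^\lambda\rceil .
\end{gather*}
Note that $\ln 3K\le s\lambda$, that $\eps_0=H^{-O(m/s)}$ does not depend on the test, and that $N=\poly(D,H^{m/s})$.

\begin{theorem}\label{thm:weights}
For every oracle $y$ and every test there are weights $W_1,\dots,W_m\ge0$ such that:
\begin{enumerate}
\item $\sum_iW_i\le1+s$.
\item If a bounded polynomial $f$ selects $i$, then $W_i\ge\agr_{\eps_0}(f)-6s$.
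\item All $W_i$ can be estimated to within $s$, with probability $1-\gamma$, in time $\poly(n,D,H^{m/s},\log\frac1\gamma)$.
\end{enumerate}
\end{theorem}

We may assume $|y|\le H$, because projecting $y$ onto that disc moves it no farther from any bounded $f$. Split $\T$ into the \emph{cells} $[\tau,\tau+1/N_0)$ with $N_0\tau\in\Z$. For $a\in\T^n$ and $t$ in the cell starting at $\tau$, define
\begin{equation}\label{eq:v}
v(t)=\Big(\Pi_i\big(a+\tau b,\ \ee(\tau),\ y(a+\tau b)\big)\Big)_{i\in[m]},\qquad u(t)=v(t)/\|v(t)\|,
\end{equation}
with $u(t)=\mathbf e_1$ if $v(t)=0$. Let $X=\{0,\frac1N,\dots,\frac{N-1}N\}\subset\T$, and put
\[
\kappa(z)=1+2\sum_{0<r<L}\Big(1-\frac rL\Big)z^r,\qquad \Cay(\Psi)=(I+s\Psi)^{-1}(I-s\Psi).
\]
The weights are $W_i=\E_{a\sim\T^n}[w_i(a)]$, where $w_i(a)$ is the output of Algorithm~\ref{alg:weights}.

\begin{algorithm}[H]
\caption{Weights along one line}\label{alg:weights}
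\begin{algorithmic}[1]
\Procedure{LineWeights}{$y$, test, $a$}
\State Let $u_0$ be the restriction to $X$ of the function $u$ in \eqref{eq:v}.
\For{$j=0,\dots,J-1$}
\State $B_j(x)=u_j(x)^*u_j(x)$ for $x\in X$.
\State $\Psi_j(z)=\E_{x\sim X}\big[\kappa(z\,\ee(-x))B_j(x)\big]$ and $S_j(z)=\Cay(\Psi_j(z))$.
\State $u_{j+1}(x)=u_j(x)S_j(\ee(x))/\|u_j(x)S_j(\ee(x))\|$ for $x\in X$.
\EndFor
\State Let $\Phi=S_0S_1\cdots S_{J-1}$.
\State \Return $w_i(a)=-\lambda^{-1}\ln\|\mathbf e_i\Phi(0)\|$ for $i\in[m]$.
\EndProcedure
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:annih}
For every function $u$ from $\T$ to unit vectors that is constant on cells, $\Phi$ is analytic and:
\begin{enumerate}
\item[(i)] $\|\Phi(z)\|\le1$ for $|z|\le1$;
\item[(ii)] $|\det\Phi(0)|\ge e^{-(1+s)\lambda}$;
\item[(iii)] $\|u(t)\Phi(\ee(t))\|\le2e^{-\lambda(1-\sigma(t))}$ for all $t\in\T$, where $\sigma\ge0$ and $\int_\T\sigma\le5s$.
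\end{enumerate}
\end{lemma}

We first deduce the theorem, and then prove the lemma in Section~\ref{sec:annih}.

\begin{proof}[Proof of Theorem~\ref{thm:weights}]
By (i), $w_i(a)\ge0$. By (ii) and Hadamard's inequality, $\sum_iw_i(a)\le1+s$. This gives item~1. Algorithm~\ref{alg:weights} needs the values of $S_j$ only at $0$ and on $\ee(X)$, so it runs in time $\poly(n,N)$. By Hoeffding's inequality, the average over $O(s^{-2}\log(m/\gamma))$ random points $a$ is within $s/2$ of $W_i$ for all $i$, with probability $1-\gamma$. This gives item~3.

For item~2, suppose that $f$ selects $i$. Fix $a$ and let
\[
R(t)=\Big(\Pi_l\big(a+tb,\ \ee(t),\ f(a+tb)\big)\Big)_{l\in[m]}.
\]
This is a trigonometric polynomial of degree at most $4mD$, and $\|R(t)\|,\|v(t)\|\le K$. Call the cell starting at $\tau$ \emph{good} if $|y(a+\tau b)-f(a+\tau b)|\le\eps_0$. Let $\beta(a)$ be the fraction of good cells. Each point $a+\tau b$ is uniform when $a$ is, so $\E_a\beta(a)=\agr_{\eps_0}(f)$.

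For $t$ in a good cell, Bernstein's inequality gives
\[
\|R(t)-v(t)\|\le\|R(t)-R(\tau)\|+\|R(\tau)-v(\tau)\|\le\frac{8\pi mDK}{N_0}+\sqrt m\cdot2m(2H)^{2m-1}\eps_0\le Ke^{-\lambda}.
\]
By (i) and (iii), $\|R(t)\Phi(\ee(t))\|$ is therefore at most $3Ke^{-\lambda(1-\sigma(t))}$ on good cells. It is at most $K$ everywhere. Hence
\begin{equation}\label{eq:upper}
\int_\T\ln\|R(t)\Phi(\ee(t))\|\,dt\le\ln3K-\lambda\beta(a)+5s\lambda\le-\lambda\big(\beta(a)-6s\big).
\end{equation}

Now view $R$ as a Laurent polynomial in $z=\ee(t)$. Since $f$ selects $i$, \eqref{eq:line} shows that $z^{-o_i(f)}R$ is a polynomial in $z$. Its value at $0$ is $c(a)\mathbf e_i$, where $c=\prod_{q\in Q_i}\ini_b(f-q)$. Apply Fact~\ref{fact:jensen} to $z^{-o_i(f)}R\,\Phi$ and use \eqref{eq:upper}:
\[
\ln|c(a)|-\lambda w_i(a)\le-\lambda\big(\beta(a)-6s\big).
\]
Averaging over $a$ and using $\mu(c)\ge0$ gives $W_i\ge\agr_{\eps_0}(f)-6s$.
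\end{proof}

\subsection{Proof of Lemma~\ref{lem:annih}}\label{sec:annih}

\begin{claim}\label{clm:cay}
Let $\Psi$ be a matrix whose Hermitian part $A=(\Psi+\Psi^*)/2$ satisfies $0\preceq A\preceq I$. Then $I+s\Psi$ has an inverse of norm at most $1$. For $S=\Cay(\Psi)$ and every unit vector $v$,
\[
1-4s\le\|vS\|^2\le1\qquad\text{and}\qquad\ln\|vS\|\le-2s\big(vAv^*-2s\|\Psi\|\big).
\]
If $\Psi'$ is another such matrix, then $\|\Cay(\Psi)-\Cay(\Psi')\|\le2s\|\Psi-\Psi'\|$.
\end{claim}
\begin{proof}
For every $p$ we have $\|p(I\pm s\Psi)\|^2=\|p\|^2\pm2s\,pAp^*+s^2\|p\Psi\|^2$. The case of the plus sign gives the bound on the inverse. Take $p=v(I+s\Psi)^{-1}$. Then $\|p\|\le1$, and subtracting the two identities gives
\[
\|vS\|^2=1-4s\,pAp^*\in[1-4s,1].
\]
Also $\|p-v\|=s\|p\Psi\|\le s\|\Psi\|$, so $pAp^*\ge vAv^*-2s\|\Psi\|$. Now use $\ln(1-x)\le-x$. The last statement follows from $\Cay(\Psi)=2(I+s\Psi)^{-1}-I$, which gives
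\begin{equation}\label{eq:resolvent}
\Cay(\Psi)-\Cay(\Psi')=2s(I+s\Psi)^{-1}(\Psi'-\Psi)(I+s\Psi')^{-1}.\qedhere
\end{equation}
\end{proof}

\paragraph{Analyticity and part (i).} On the circle, the real part of $\kappa$ is the Fej\'er kernel
\[
\phi(h)=\mathrm{Re}\,\kappa(\ee(h))=\frac1L\Big(\frac{\sin\pi Lh}{\sin\pi h}\Big)^2 .
\]
So the harmonic function $\mathrm{Re}\,\kappa$ is non-negative on the disc. Since $L\le N$, we also have $\E_{x\sim X}\kappa(z\,\ee(-x))=1$. Thus for $|z|\le1$ the Hermitian part $A_j(z)$ of $\Psi_j(z)$ is a convex combination of the projections $B_j(x)$, and Claim~\ref{clm:cay} applies. It shows that the iteration is well defined and that each $S_j$ is analytic with norm at most $1$ on the disc.

\paragraph{Part (ii).} The matrix $\Psi_j(0)=\E_xB_j(x)$ has eigenvalues $\theta_l\ge0$ with sum $1$. For $0\le x\le s$ we have $\ln\frac{1+x}{1-x}\le\frac{2x}{1-x^2}\le2x(1+s)$. So
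\[
\det S_j(0)=\prod_l\frac{1-s\theta_l}{1+s\theta_l}\ge e^{-2s(1+s)}.
\]
Multiplying over $j$ proves (ii).

\paragraph{Part (iii).} For a vector or matrix function $G$ on $X$, let $\|G\|_2^2=\E_{x\sim X}\|G(x)\|_{\mathsf F}^2$. We regard $\Psi_j$, $A_j$ and $S_j$ as functions on $X$ through $z=\ee(x)$. We first show that the smoothing by $\phi$ has little effect.

\begin{claim}\label{clm:smooth}
For all $j<J$, $\|\Psi_j\|_2\le2$ and $\|A_j-B_j\|_2\le s$.
\end{claim}
\begin{proof}
The map $B_j\mapsto\Psi_j$ is a convolution on $X$ whose Fourier multipliers lie in $[0,2]$. By Parseval's identity it has norm at most $2$. As $\|B_j\|_2=1$, the first bound follows.

Next we bound the Lipschitz constant of one round. Let $u,u'$ map $X$ to unit vectors, and let $B,\Psi,S$ and $B',\Psi',S'$ be computed from them. Then $\|B-B'\|_2\le2\|u-u'\|_2$, so $\|\Psi-\Psi'\|_2\le4\|u-u'\|_2$. By Claim~\ref{clm:cay}, $\|uS-u'S'\|_2\le(1+8s)\|u-u'\|_2$. Normalization is $1/r$-Lipschitz on vectors of norm at least $r$, because it is $1/r$ times the projection onto a ball. So one round is Lipschitz with constant $(1+8s)/\sqrt{1-4s}\le e^{12s}$, and at most $J$ rounds with constant $e^{6\lambda}$.

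A round commutes with translations of $X$. For $h\in X$, the points $x$ and $x-h$ lie in different cells for at most an $N_0|h|$ fraction of $x\in X$. Therefore
\[
\|B_j-B_j(\cdot-h)\|_2^2\le4e^{12\lambda}\|u_0-u_0(\cdot-h)\|_2^2\le16e^{12\lambda}N_0|h|.
\]
We have $A_j=\E_{h\sim X}[\phi(h)B_j(\cdot-h)]$ and $\E_h\phi(h)=1$. Since $\phi(h)|h|^2\le1/(4L)$, Cauchy--Schwarz gives $\E_h[\phi(h)|h|]\le1/(2\sqrt L)$. By convexity, $\|A_j-B_j\|_2^2\le8e^{12\lambda}N_0/\sqrt L\le s^2$.
\end{proof}

For $x\in X$ let $\sigma_j(x)=\|A_j(x)-B_j(x)\|+2s\|\Psi_j(x)\|$, and let $\sigma=\frac1J\sum_j\sigma_j$. Claim~\ref{clm:smooth} gives $\E_x\sigma(x)\le5s$. Since $u_jB_ju_j^*=1$, Claim~\ref{clm:cay} gives $\ln\|u_jS_j\|\le-2s(1-\sigma_j)$ on $X$. Hence
\[
\|u(x)\Phi(\ee(x))\|=\prod_{j<J}\|u_j(x)S_j(\ee(x))\|\le e^{-\lambda(1-\sigma(x))}\qquad(x\in X).
\]
It remains to pass from $X$ to $\T$. The function $t\mapsto\kappa(\ee(t))$ is $2\pi L^2$-Lipschitz, and hence so is each $\Psi_j(\ee(t))$. By Claim~\ref{clm:cay}, $\Phi(\ee(t))$ is $2\pi\lambda L^2$-Lipschitz. So on each interval $[x,x+1/N)$ it moves by at most $e^{-\lambda}$, while $u$ is constant. Extending $\sigma$ to be constant on these intervals proves (iii). \qed

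\section{Sparse FFT over the torus under adversarial outliers}\label{sec:poly}

In this section we prove Theorems~\ref{thm:list}(a) and~\ref{thm:main}(a). Multiply $f$ and $y$ by $\eta^{-1}\chi_{(F,\dots,F)}$, and set $d=2F$ and $H=\lceil\eta^{-2}\rceil$. This multiplies the noise by $1/\eta$. Since $|c|\le|c|^2$ for $c\in\Z[\bi]$, it maps $\GG(n,F,\eta)$ into
\[
\PP=\Big\{\text{polynomials $f$ with coefficients in $\Z[\bi]$ and }\textstyle\sum_\xi|\wh f(\xi)|\le H\Big\}.
\]
Members of $\PP$ are bounded and have at most $H$ terms. We apply Section~\ref{sec:weights} with $m=\lceil2/\alpha\rceil$ and $s=\alpha/32$. Then $\eps_0=H^{-O(1/\alpha^2)}\ge\eps/\eta$, so it suffices to find fewer than $m$ polynomials that include
\[
\LL=\{f\in\PP:\agr_{\eps_0}(f)\ge\alpha\}.
\]

Given a test, the procedure \textsc{Eliminate} estimates the weights and returns the index with the smallest estimate.

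\begin{claim}\label{clm:elim}
If the estimates are accurate to within $s$, then no $f\in\LL$ selects the index returned.
\end{claim}
\begin{proof}
That index has weight at most $(1+s)/m+2s\le19s$. An index selected by some $f\in\LL$ has weight at least $\alpha-6s=26s$.
\end{proof}

From now on we assume that all estimates are accurate; we take a union bound at the end. Say that $b$ \emph{separates} $f$ if $\xi\mapsto\langle b,\xi\rangle$ is injective on the support of $\wh f$. In that case let $f^{(r)}$ be the sum of the $r$ terms of $f$ with the smallest values of $\langle b,\xi\rangle$.

For distinct $p_1,\dots,p_m\in\PP$, the \emph{Lagrange test} in direction $b$ is $\Pi_i=\prod_{l\ne i}(Y-p_l)$. To \emph{prune} a subset of $\PP$, we repeat the following until fewer than $m$ members remain: take any $m$ members, run \textsc{Eliminate} on their Lagrange test, and delete the member returned.

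\begin{algorithm}[H]
\caption{List decoding under adversarial outliers}\label{alg:list}
\begin{algorithmic}[1]
\Procedure{ListDecode}{$y,d,H,\alpha$}
\State If $n=1$ set $b=1$. Otherwise sample $b\sim[1000mH^2]^n$.
\State Set $P_0=\{0\}$.
\For{$r=1,\dots,H$}
\State For each $p\in P_{r-1}$ compute $\Xi_p=\textsc{NextFrequency}(b,p)$.
\State Let $P_r$ consist of all $p+c\chi_\xi\in\PP$ with exactly $r$ terms, where $p\in P_{r-1}$ and $\xi\in\Xi_p$.
\State Prune $P_r$.
\EndFor
\State Prune $P_0\cup\dots\cup P_H$ and \Return the result.
\EndProcedure
\end{algorithmic}
\end{algorithm}

\begin{claim}\label{clm:lagrange}
A polynomial $f\in\PP$ selects $i$ in the Lagrange test in each of the following cases:
\begin{enumerate}
\item $f=p_i$;
\item $b$ separates $f$, every $p_l$ has exactly $r\ge1$ terms, and $p_i=f^{(r)}$.
\end{enumerate}
Moreover, $|\LL|<m$.
\end{claim}
\begin{proof}
It suffices to show $\ord_b(f-p_l)<\ord_b(f-p_i)$ for all $l\ne i$. This is clear in case~1. In case~2 let $\theta$ be the largest value of $\langle b,\xi\rangle$ among the terms of $p_i$, so that $\ord_b(f-p_i)>\theta$. If also $\ord_b(f-p_l)>\theta$, then $p_l$ contains all $r$ terms of $p_i$, and so $p_l=p_i$.

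If $\LL$ had $m$ distinct members, then by case~1 their Lagrange test would have total weight at least $26sm>1+s$. This contradicts Theorem~\ref{thm:weights}.
\end{proof}

The following lemma is proved in Section~\ref{sec:next}.

\begin{lemma}\label{lem:next}
For $b\in\Z_{>0}^n$ and $p\in\PP$, there is a procedure $\textsc{NextFrequency}(b,p)$ that returns fewer than $m$ frequencies, with the following guarantee. If $f\in\LL\setminus\{p\}$ and $\ini_b(f-p)$ is a single term, then the frequency of that term is returned. The procedure calls \textsc{Eliminate} $O(nm\log D^*)$ times, on tests with $D\le D^*=\poly(n,m,d,\|b\|_1)$. Its remaining work takes time $\poly(D^*)$, and time $\poly(m,\log d)$ if $n=1$ and $b=1$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:list}(a)]
There are fewer than $m$ members of $\LL$, each with fewer than $H^2$ pairs of frequencies. So $b$ separates all of them with probability at least $0.999$. Before pruning, $P_r$ has $O(m^2H^2)$ members. Thus Algorithm~\ref{alg:list} makes $\poly(n,m,H,\log d)$ calls to \textsc{Eliminate}. We choose $\gamma$ so that all of them are accurate with probability $0.999$. By Theorem~\ref{thm:weights}, the total time is $\poly(n,d,H^{1/\alpha^2})$.

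Let $f\in\LL$ have $k$ terms. We show by induction that $f^{(r)}\in P_r$ for $0\le r\le k$. This holds for $r=0$. If $p=f^{(r-1)}\in P_{r-1}$, then $\ini_b(f-p)$ is the $r$th term of $f$. By Lemma~\ref{lem:next}, $f^{(r)}$ enters $P_r$. By Claims~\ref{clm:elim} and~\ref{clm:lagrange} it is never deleted. Hence $f\in P_k$, and by the same two claims $f$ survives the final pruning.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Run Algorithm~\ref{alg:list} with $\alpha=1/2$, so that $m=4$. Let $\eps_1=\min\{\eps_0,\frac12(2H)^{-1/\delta}\}$. The scaled noise $\eta^{C/\delta-1}$ is at most $\eps_1$. So $\agr_{\eps_1}(f)\ge\frac12+\delta$, and with probability $0.995$ the list contains $f$ and at most two other members of $\PP$.

Let $g\ne f$ be in $\PP$, and let $\beta=\Pr_x[|f(x)-g(x)|\le2\eps_1]$. As in \cite{CD20}, Fact~\ref{fact:mahler} gives
\[
0\le\mu(f-g)\le\beta\ln(2\eps_1)+\ln(2H),
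\]
so $\beta\le\delta$. Hence $\agr_{\eps_1}(g)\le(\frac12-\delta)+\delta=\frac12$. With $O(\delta^{-2})$ more queries we estimate the agreement of each candidate to within $\delta/3$, with probability $0.995$. The candidate with the largest estimate is $f$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:next}}\label{sec:next}

\paragraph{Finding the order.} For any $b\in\Z_{>0}^n$, we first find fewer than $m$ integers that include $\ord_b(f-p)$ for all $f\in\LL\setminus\{p\}$. These orders lie in $[0,D)$. Consider $m$ disjoint intervals of integers in $[0,D)$, with left endpoints $a_1<\dots<a_m$, and the test
\[
\Pi_i=z^{r_i}(Y-p)^{2(m-i)},\qquad r_i=\sum_{l=2}^i(2a_l-1).
\]
If $\ord_b(f-p)=\theta$, then $o_i(f)-o_{i-1}(f)=2(a_i-\theta)-1$. This is negative for $a_i\le\theta$ and positive otherwise. So if $\theta$ lies in the $i$th interval, then $f$ selects $i$. By Claim~\ref{clm:elim}, \textsc{Eliminate} returns an interval that contains none of the orders we want.

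Start with the single interval $[0,D)$. In each round, bisect every interval that is not a singleton, and then delete intervals as above until fewer than $m$ remain. After $\lceil\log_2D\rceil$ rounds only singletons are left. This takes $O(m\log D)$ calls. If $n=1$ and $b=1$, the order is the frequency and we are done.

\paragraph{Finding the frequency.} For general $n$ we construct sets $\Xi^j\subseteq\{0,\dots,d\}^j$ of size less than $m$, which contain the first $j$ coordinates of every required frequency. The set $\Xi^0$ consists of the empty sequence.

Given $\Xi^{j-1}$, let $Z=\Xi^{j-1}\times\{0,\dots,d\}$. Choose $c_1,\dots,c_j\in\{0,\dots,|Z|^2\}$ in turn, so that $\zeta\mapsto\langle c,\zeta\rangle$ is injective on $Z$. This is possible because a pair in $Z$ whose last differing coordinate is $l$ forbids at most one value of $c_l$. Pad $c$ with zeros to length $n$, and let $T=d\|c\|_1+1$ and $b'=Tb+c$.

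Every frequency $\xi'$ has $0\le\langle c,\xi'\rangle<T$. So if $\ini_b(f-p)$ is a single term with frequency $\xi$, then
\[
\ord_{b'}(f-p)=T\langle b,\xi\rangle+\langle c,\xi\rangle .
\]
Run the order search in direction $b'$. Let $\Xi^j$ consist of those $\zeta\in Z$ for which $\langle c,\zeta\rangle$ is congruent modulo $T$ to one of the outputs. Each output accounts for at most one $\zeta$, so $|\Xi^j|<m$. The procedure returns $\Xi^n$. \qed

\section{Periodic signals with a large bandlimit}\label{sec:sub}

We now take $n=1$ and constant $\alpha$, so that $m$ and $s$ are constants and $J=O(\log H)$. Every test in Algorithm~\ref{alg:list} has $b=1$, so $N=\poly(d,H)$. The only step whose cost is not $\poly(H,\log d)$ is \textsc{LineWeights}. We replace it by a local simulation.

\begin{lemma}\label{lem:local}
Fix a test and a point $a$. Given $j\le J$, $x\in X$ and an integer $\ell\ge0$, one can sample a unit vector $U$ with $\E\|U-u_j(x)\|^2\le4^{-\ell}$ in time $\poly(H)\cdot O(\log^3N)^{j}\cdot8^\ell$.
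\end{lemma}

The point is that the dependence on the accuracy does not worsen with $j$. We prove the lemma in Section~\ref{sec:local}.

\begin{proof}[Proof of Theorems~\ref{thm:list}(b) and~\ref{thm:main}(b)]
If $d\le H$, part (a) is fast enough. So assume $H<d$, which gives $\log N=O(\log d)$.

Estimate $\Psi_j(0)=\E_xB_j(x)$ by the average of $U^*U$ over $4^\ell$ independent runs of Lemma~\ref{lem:local} at uniform points $x\in X$. In Frobenius norm the bias is at most $2\cdot2^{-\ell}$ and the standard deviation is at most $2^{-\ell}$. The estimate is positive semidefinite with trace one, so Claim~\ref{clm:cay} applies to it. Multiplying the resulting estimates of $S_j(0)$, we obtain $\Phi(0)$ with expected error at most $2sJ\cdot3\cdot2^{-\ell}=3\lambda2^{-\ell}$.

By Lemma~\ref{lem:annih}, every row of $\Phi(0)$ has norm at least $e^{-2\lambda}$. So an error of at most $se^{-2\lambda}/4$ changes each $w_i(a)$ by at most $s/2$. By Markov's inequality, we achieve this with probability $1-\gamma'$ for some $\ell$ with $2^\ell=\poly(H)/\gamma'$. Sampling the points $a$ in Theorem~\ref{thm:weights} contributes another $s/2$, so the weights are still accurate to within $s$.

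Algorithm~\ref{alg:list} runs \textsc{LineWeights} $\poly(H,\log d)$ times, so $1/\gamma'=\poly(H,\log d)$ makes all simulations succeed with probability $0.999$. The total time is
\[
\poly(H,\log d)\cdot O(\log^3d)^{O(\log H)}=H^{O(\log\log d)} .
\]
For unique recovery we add the $O(\delta^{-2})$ queries from the proof of Theorem~\ref{thm:main}(a).
\end{proof}

\subsection{Proof of Lemma~\ref{lem:local}}\label{sec:local}

\paragraph{Sampling the kernel.} Summation by parts gives $|\kappa(\ee(h))|\le1+1/|h|$ for $h\neq0$. Also $\kappa(1)=L\le N$. Partition $X$ into $\{0\}$ and the non-empty shells $\{h:2^\nu\le N|h|<2^{\nu+1}\}$, and let $M=O(\log N)$ be the number of parts. Choose a part $X'$ uniformly, choose $h\sim X'$, and set $\omega=M|X'|\,\kappa(\ee(h))/N$. This takes constant time, since $\kappa$ has a closed form. Then $|\omega|\le\Gamma:=4M$, and
\begin{equation}\label{eq:importance}
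\Psi_j(\ee(x))=\E\big[\omega B_j(x-h)\big].
\end{equation}

We argue by induction on $j$. The vector $u_0(x)$ is computed exactly from one query, in time $c_0=\poly(H)$. Suppose the lemma holds for $j$ with time $c_j8^\ell$. Let $\wt B^{r}(x)=U^*U$ for a fresh sample $U$ at accuracy level $r\ge0$, and let $\wt B^{-1}=0$. For all $r\ge-1$ and all $x$,
\begin{equation}\label{eq:Berr}
\big(\E\|\wt B^r(x)-B_j(x)\|_{\mathsf F}^2\big)^{1/2}\le2\cdot2^{-r}.
\end{equation}

\paragraph{Estimating the convolution.} Let $q=\ell+\lceil\log_2(96\Gamma)\rceil$. For $0\le r\le q$, let $Z_r$ be the average of $6^{q-r}$ independent copies of
\[
\omega\,\big(\wt B^r(x-h)-\wt B^{r-1}(x-h)\big),
\]
with independent randomness for different $r$. Put $\wt\Psi=\sum_rZ_r$. The expectations telescope, so by \eqref{eq:importance} and \eqref{eq:Berr} the bias of $\wt\Psi$ is at most $2\Gamma2^{-q}$. A single copy at level $r$ has second moment at most $36\Gamma^24^{-r}$. So the variance of $\wt\Psi$ is at most
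\[
\sum_{r=0}^q36\Gamma^24^{-r}6^{r-q}\le108\Gamma^24^{-q}.
\]
Hence $\big(\E\|\wt\Psi-\Psi_j(\ee(x))\|_{\mathsf F}^2\big)^{1/2}\le11\Gamma2^{-q}$.

\paragraph{Completing the round.} Sample an estimate $\wt u$ of $u_j(x)$ at level $q$. Let $U$ be the normalization of $\wt u\,\Cay(\wt\Psi)$, or $\mathbf e_1$ if this is undefined. Put $\Delta=\|\wt u-u_j(x)\|+\|\wt\Psi-\Psi_j(\ee(x))\|$. We claim that
\[
\|U-u_{j+1}(x)\|\le8\Delta .
\]
This is trivial if $\Delta>1/4$. Otherwise $\|(I+s\wt\Psi)^{-1}\|\le2$, and \eqref{eq:resolvent} shows that $\wt u\,\Cay(\wt\Psi)$ is within $\Delta$ of $u_j(x)S_j(\ee(x))$. The latter vector has norm at least $\sqrt{1-4s}$, so the normalized vectors differ by at most $2\Delta/\sqrt{1-4s}\le3\Delta$.

It follows that the root mean square error of $U$ is at most $8(1+11\Gamma)2^{-q}\le2^{-\ell}$. The time used is
\[
O\Big(\sum_{r=0}^q6^{q-r}c_j8^r\Big)=O(c_j8^q)=O(\Gamma^3)\,c_j8^\ell .
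\]
So we may take $c_{j+1}=O(\log^3N)\,c_j$. \qed

\section{Multilinear functions under adversarial outliers}\label{sec:GL}

In this section we prove Theorem~\ref{thm:GL}. Multiply $f$ and $y$ by $H_0=1/\eta$. Then $\|f\|_\infty\le H_0$, and we must find every coefficient to within $1$. We apply Section~\ref{sec:weights} with $d=1$, $m=2$, $H=4H_0$ and $s=\delta/20$. Since $\eps_0=\eta^{O(1/\delta)}$, the scaled noise is at most $\eps_0/2$. Let $\theta=\sqrt s\,\eps_0/2$.

For $\zeta\in\{0,1\}^j$ with $j\ge1$, let $f_\zeta$ be the sum of the terms of $f$ whose frequency begins with $\zeta$. It is an average of translates of $f$ multiplied by phases, so $\|f_\zeta\|_\infty\le H_0$.

\begin{claim}\label{clm:gap}
Let $q=0$, or let $j=n$ and $q=c\chi_\zeta$ with $|c|\le2H_0$. Let $h=f_\zeta-q$. There is a procedure with running time $\poly(n,\eta^{-1/\delta},\log\frac1\gamma)$ which, with probability $1-\gamma$, accepts if some coefficient of $h$ has modulus at least $1$, and rejects if $\E|h|^2\le\theta^2$.
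\end{claim}
\begin{proof}
Let $b_l=1-2\zeta_l$ for $l\le j$ and $b_l=0$ for $l>j$. The minimum of $\langle b,\xi\rangle$ over $\{0,1\}^n$ is $o=-\sum_l\zeta_l$. It is attained exactly when $\xi$ begins with $\zeta$. Use the test
\[
\Pi_1=(Y-q)^2,\qquad\Pi_2=z^{2o+1},
\]
and accept if the estimate of $W_1$ exceeds $1/2$.

Suppose that $h$ has a coefficient of modulus at least $1$. Then $\ord_b(f-q)=o$ and $\ini_b(f-q)=h$, and $\mu(h)\ge0$ by Fact~\ref{fact:mahler}. So $f$ selects $1$, and $W_1\ge\frac12+\delta-6s=\frac12+14s$.

Suppose instead that $\E|h|^2\le\theta^2$. The polynomial $f'=f-h$ is bounded, and $\ord_b(f'-q)=\ord_b(f-f_\zeta)\ge o+1$. So $f'$ selects $2$. By Markov's inequality $\Pr[|h|>\eps_0/2]\le s$, so $\agr_{\eps_0}(f')\ge\frac12+\delta-s$. Hence $W_2\ge\frac12+13s$, and $W_1\le1+s-W_2\le\frac12-12s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:GL}]
Start from the empty prefix. For $j=1,\dots,n$, extend each surviving prefix in both ways, and keep the extensions that Claim~\ref{clm:gap} accepts with $q=0$. Assume that all calls are correct. Then every $\xi$ with $|\wh f(\xi)|\ge1$ survives. Every survivor has $\E|f_\zeta|^2>\theta^2$, so by Parseval's identity each level has at most $H_0^2/\theta^2$ survivors. We abort if there are more.

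For each surviving $\xi\in\{0,1\}^n$, run the procedure with $q=c\chi_\xi$ for all $c\in\theta\Z[\bi]$ with $|c|\le2H_0$. The point $c$ nearest to $\wh f(\xi)$ is rejected, and every rejected $c$ has $|c-\wh f(\xi)|<1$. Let $\wh g(\xi)$ be any rejected value, and set the other coefficients of $g$ to zero. Then $|\wh g(\xi)-\wh f(\xi)|<1$ for all $\xi$. There are $\poly(n,H_0/\theta)=\poly(n,\eta^{-1/\delta})$ calls, so a union bound finishes the proof.
\end{proof}

\section{Necessity of the bound on the inlier noise}\label{sec:lower}

Finally we show that no algorithm can improve the exponent of the noise in Theorem~\ref{thm:main} by more than a constant factor. We use a pigeonhole construction of integer polynomials that are small on an arc; see \cite{BE97} for results of this kind.

\begin{claim}\label{clm:lower}
There is a constant $c>0$ such that for $\delta\le10^{-3}$, $\eta\le\delta^6$ and $F\ge\eta^{-1/2}$, two distinct members of $\GG(1,F,\eta)$ have a common oracle with $(\frac12-\delta,\eta^{c/\delta})$-adversarial outlier noise.
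\end{claim}
\begin{proof}
Let $A=\lfloor\eta^{-1/2}\rfloor$, $r=\lfloor\log_2A/(1000\delta)\rfloor$ and $d=\lfloor r/(35\delta)\rfloor$. The hypotheses give $29\le r\le d\le A$. Consider the $A^d$ polynomials $h=\sum_{0\le\xi<d}h_\xi\chi_\xi$ with $h_\xi\in[A]$. For $0\le j<r$,
\[
T_j(h):=\sum_\xi h_\xi\frac{(2\pi\xi\delta)^j}{j!}\in[0,A^22^r].
\]
The possible vectors $(T_j(h))_{j<r}$ are covered by $(2A^24^r)^r\le A^{r/(200\delta)}<A^d$ boxes of side $2^{-r}$. So two of the polynomials share a box. Their difference $h\ne0$ has integer coefficients of modulus less than $A$, and $|T_j(h)|\le2^{-r}$ for $j<r$. For $|t|\le\delta$, Taylor's theorem gives
\[
|h(t)|\le r2^{-r}+A^2(2\pi ed\delta/r)^r\le(r+A^2)2^{-r}.
\]
Thus $f=\eta h$ lies in $\GG(1,F,\eta)$, and $|f|\le2^{1-r}\le\eta^{c/\delta}$ on $[-\delta,\delta]$. Split the rest of $\T$ into two sets of measure $\frac12-\delta$. Let $y=f$ on one of them and $y=0$ everywhere else. Then $y$ is a valid oracle for both $f$ and $0$.
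\end{proof}

\end{document}
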